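\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{geometry, amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Sdg}{\mathbf{S}_{\rm dg}}

\begin{document}

\title[Undecidability of singular equivalence]{Koszul algebras, cellular automata and the undecidability of singular equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

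\begin{abstract}
We prove that no algorithm decides whether two finite dimensional algebras have equivalent singularity categories. This holds over every field with more than two elements, and already for local Koszul algebras with radical cube zero. It applies to triangle equivalences, to quasi-equivalences of dg singularity categories and to singular equivalences with levels.

The proof attaches a one-parameter family of algebras to a cellular automaton. If the automaton is nilpotent, all members of the family are linked by singular equivalences with levels. If it has suitable periodic orbits, Hochschild homology detects the parameter. A further ingredient is that the singularity category of a local Koszul algebra with radical cube zero determines its dg enhancement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The background}

Let $\Lambda$ be a finite dimensional algebra over a field $\kk$. Its \emph{singularity category} $\Dsg(\Lambda)$ is obtained from the bounded derived category by killing the perfect complexes \cite{Buc, Orl}. The same quotient, taken among dg categories, is the \emph{dg singularity category} $\Sdg(\Lambda)$. Two algebras $\Lambda$ and $\Pi$ can be compared in three standard ways.
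\begin{enumerate}
\item[(L)] They are linked by a \emph{singular equivalence with level} \cite{Wan}.
\item[(Q)] The dg categories $\Sdg(\Lambda)$ and $\Sdg(\Pi)$ are quasi-equivalent.
\item[(T)] The triangulated categories $\Dsg(\Lambda)$ and $\Dsg(\Pi)$ are equivalent.
\end{enumerate}
We have $\mathrm{(L)}\Rightarrow\mathrm{(Q)}\Rightarrow\mathrm{(T)}$; see \cite[Subsection~2.2]{CLW}.

Rich invariants of these relations are known. Keller \cite{Kel18} identified the Hochschild cohomology of $\Sdg(\Lambda)$ with the singular Hochschild cohomology, and conjectured a refinement for $B_\infty$-algebras. Chen, Li and Wang \cite{CLW} proved the refinement for quiver algebras with radical square zero, and showed that its validity is preserved under (L). Xi and Zhang \cite{XZ} have since proved it for all split algebras. It is natural to ask whether one can go on and classify algebras up to singular equivalence.

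For radical square zero, the answer is tied to symbolic dynamics. The singularity category is then described by a Leavitt path algebra \cite{Smi, CY, CLW}. Combining \cite{CY} with the recent theorem of Bilich and Dor-On \cite{BD}, two such algebras, given by quivers without sinks or sources, satisfy (T) exactly when their adjacency matrices are strong shift equivalent in the sense of Williams \cite{Wil}. Whether that relation is decidable is a long-standing open problem. For arbitrary quiver algebras, Chen and Wang \cite{CW} describe $\Sdg(\Lambda)$ by an explicit dg Leavitt path algebra, so one might hope for a classification in general.

We show that no effective classification exists as soon as the radical cube, rather than the radical square, is assumed to vanish.

\subsection{The main results}

Our Turing machines start on the empty tape. They either run forever or halt with output $0$ or $1$. The first main result is the following.

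\begin{thm}[= Theorem~\ref{thm:main}]\label{thm:A}
Let $\kk$ be a field with more than two elements, and fix $q\in\kk\setminus\{0,1\}$. There is an algorithm which attaches to each Turing machine $\mathsf M$ two finite dimensional local Koszul algebras $\Lambda$ and $\Pi$, with radical cube zero and structure constants in $\{0,\pm1,-q\}$, such that the following hold.
\begin{enumerate}
\item If $\mathsf M$ outputs $0$, then $\Lambda$ and $\Pi$ satisfy {\rm (L)}.
\item If $\mathsf M$ outputs $1$, then $\Lambda$ and $\Pi$ do not satisfy {\rm (T)}.
\end{enumerate}
Consequently, each of the relations {\rm (L)}, {\rm (Q)} and {\rm (T)} is undecidable.
\end{thm}

If the characteristic is not two, we may take $q=-1$, and the algebras are defined over $\mathbb Z$. The condition on the radical is optimal for local algebras; see Remark~\ref{rem:sharp}. Over a finite field, it follows that no computable sequence of invariants classifies algebras up to (L); see Corollary~\ref{cor:inv}.

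The algebras come from one-dimensional cellular automata. A \emph{rule} is a partially defined map $h\colon S\times S\to S$ on a finite set $S$. A \emph{diagram} for $h$ is a map $\sigma\colon\mathbb Z^2\to S$ with
\begin{equation}\label{eq:diagram}
\sigma(x,y)=h(\sigma(x-1,y),\sigma(x,y-1))\quad\mbox{for all }x,y\in\mathbb Z.
\end{equation}
It is \emph{$T$-periodic} if it is invariant under translation by $T\mathbb Z^2$. To $h$ and $q\in\kk^\times$ we attach an algebra $\Lambda_q(h)$. The second main result relates the dynamics of $h$ to the dependence on $q$.

\begin{thm}[= Theorems~\ref{thm:nil} and \ref{thm:per}]\label{thm:B}
Let $h$ be a rule and $q\in\kk^\times$.
\begin{enumerate}
\item If $h$ has no diagram, then $\Lambda_q(h)$ and $\Lambda_1(h)$ satisfy {\rm (L)}.
\item If $h$ has a $T$-periodic diagram with $T$ odd and $q^{T^2}\neq1$, then $\Lambda_q(h)$ and $\Lambda_1(h)$ do not satisfy {\rm (T)}.
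\end{enumerate}
\end{thm}

Roughly speaking, multiplication in the Koszul dual of $\Lambda_q(h)$ runs the automaton, and $q$ records the area swept out. If every run dies, the area can be computed in advance. This yields a rescaling of long words, which is not multiplicative but fails to be so only near their two ends. That is enough to construct a singular equivalence. A periodic diagram lives on a torus, and then the area survives in Hochschild homology.

Hochschild homology depends on a dg enhancement. The third main result lets us pass from (T) to (Q).

\begin{thm}[= Theorem~\ref{thm:enh}]\label{thm:C}
Let $\Lambda$ be a connected graded finite dimensional Koszul algebra with $\Lambda_3=0$, and let $\Pi$ be any finite dimensional algebra. Then {\rm (T)} implies {\rm (Q)}.
\end{thm}

Let us record the sources of the ideas. The undecidability comes from Kari's theorem on deterministic tilings \cite{Kar}. Accumulating the finite future of a nilpotent automaton is a device of Jalonen and Kari \cite{JK}, who used it to prove that conjugacy of cellular automata is undecidable. Encoding tiles as commutation relations is familiar from rank two graphs \cite{KP} and automaton semigroups \cite{Gil}. Our homology computation extends the one for quantum exterior algebras; compare \cite{BE}. The proof of Theorem~\ref{thm:C} is in the spirit of Lunts and Orlov \cite{LO}. For earlier undecidability results on graded algebras, we refer to Anick \cite{An}.

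\subsection{The structure of the paper}

Section~\ref{sec:koszul} gives a criterion for (L) in terms of Koszul duals. In Section~\ref{sec:dg}, we prove Theorem~\ref{thm:C} and express part of the Hochschild homology of the dg singularity category. The algebras $\Lambda_q(h)$ are introduced in Section~\ref{sec:rule}, where Theorem~\ref{thm:B}(1) is proved. Section~\ref{sec:HH} proves Theorem~\ref{thm:B}(2). In Section~\ref{sec:insep}, we construct the required rules from Turing machines. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:main}.

All categories and functors are $\kk$-linear. We write $\otimes$ for $\otimes_\kk$ and $(-)^*$ for the graded $\kk$-dual. Two dg categories are called quasi-equivalent if a zigzag of quasi-equivalences connects them.

\section{Koszul algebras and singular equivalences with levels}\label{sec:koszul}

In this section, we show that two algebras satisfy (L) if the tails of their Koszul duals can be identified in a weak sense.

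\subsection{Koszul algebras of global dimension two}

We use standard facts on Koszul algebras from \cite{BGS, PP}. Throughout Sections~\ref{sec:koszul} and \ref{sec:dg},
$$R=T(W)/(I),\qquad I\subseteq W\otimes W,\qquad \dim W<\infty,$$
is a Koszul algebra of global dimension at most two. Its quadratic dual
$$\Lambda=R^!=T(W^*)/(I^\perp)=\kk\oplus W^*\oplus I^*$$
is a finite dimensional local Koszul algebra with $\Lambda_3=0$. Every connected graded finite dimensional Koszul algebra with $\Lambda_3=0$ arises in this way. There are free resolutions of the right module $\kk$ and of the bimodule $R$:
\begin{gather}
0\longrightarrow I\otimes R\longrightarrow W\otimes R\longrightarrow R\longrightarrow\kk\longrightarrow0,\label{eq:resk}\\
0\longrightarrow R\otimes I\otimes R\longrightarrow R\otimes W\otimes R\longrightarrow R\otimes R\longrightarrow R\longrightarrow0.\label{eq:resR}
\end{gather}
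The quotient $R/R_{\geq m}$ is finite dimensional. Hence $R_{\geq m}$ has, on either side, a resolution of length at most one by finitely generated free modules, whose generators have degree at least $m$.

Let $R'=T(W')/(I')$ be a second algebra of this kind, with dual $\Lambda'$. Let $X=\bigoplus_{m\geq0}X_m$ be a graded $R'$-$R$-bimodule with finite dimensional components. We form the complex of free $\Lambda'$-$\Lambda$-bimodules
$$K(X)=\Lambda'\otimes X^*\otimes\Lambda,$$
with $X_m^*$ in degree $-m$. For $f\in X_m^*$, its differential is
$$d(1\otimes f\otimes1)=\sum_{w'}w'^*\otimes f(w'\cdot-)\otimes1+(-1)^m\sum_w1\otimes f(-\cdot w)\otimes w^*,$$
where $w'$ and $w$ run through bases of $W'$ and $W$. The complex $K(R)$ is the Koszul bimodule resolution of $\Lambda$; see \cite[Section~3]{VdB}.

\subsection{Tail identifications}

Recall from \cite{Wan} and \cite[Subsection~2.2]{CLW} that a $\Lambda'$-$\Lambda$-bimodule $M$ and a $\Lambda$-$\Lambda'$-bimodule $M'$ define a \emph{singular equivalence with level} $n$ if both are finite dimensional and projective on each side, and $M\otimes_\Lambda M'$ and $M'\otimes_{\Lambda'}M$ are stably isomorphic to the $n$-th bimodule syzygies of $\Lambda'$ and $\Lambda$, respectively.

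\begin{defn}
Let $N\geq1$ and let $\varphi\colon R'_{\geq N}\to R_{\geq N}$ be an isomorphism of graded vector spaces. Identify the two spaces along $\varphi$. The resulting space $X$ has left and right actions of both $R$ and $R'$. We call $\varphi$ a \emph{tail identification} if each of the two left actions commutes with each of the two right actions.
\end{defn}

\begin{prop}\label{prop:tail}
If there is a tail identification between $R'$ and $R$, then $\Lambda'$ and $\Lambda$ are linked by a singular equivalence with level.
\end{prop}

\begin{proof}
We use the following fact. A right bounded complex of finitely generated free modules over a finite dimensional local algebra is homotopy equivalent to a minimal one, whose ranks are given by the cohomology of its reduction modulo the radical.

Write $B$ for $X$ as an $R'$-$R$-bimodule, and $B'$ for $X$ as an $R$-$R'$-bimodule. The complex $K(B)\otimes_\Lambda\kk$ only involves the left $R'$-module $R'_{\geq N}$. It is therefore a stupid truncation of the Koszul resolution of $\kk$, and has cohomology only in degree $-N$. The same holds for $\kk\otimes_{\Lambda'}K(B)$. Thus $K(B)\simeq\Sigma^NM$ for a bimodule $M$ that is projective on each side. Likewise, $K(B')\simeq\Sigma^NM'$.

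Let $\mu\colon X\otimes X\to X\subseteq R'$ be the multiplication of $R$. It is balanced over $R$. By the definition of a tail identification, it is a morphism of $R'$-$R'$-bimodules. Consequently, $\mu^*$ defines a cochain map
$$\delta\colon K(R')\longrightarrow K(B)\otimes_\Lambda K(B')=\Lambda'\otimes X^*\otimes\Lambda\otimes X^*\otimes\Lambda',$$
which inserts $1$ in the middle factor $\Lambda$. Indeed, the two terms of the differential acting on the middle factor cancel because $\mu$ is balanced, and the outer terms agree because $\mu$ is $R'$-bilinear.

Reduce $\delta$ modulo the radical on both sides and take graded duals. We obtain the map $X\otimes\Lambda^*\otimes X\to R'$ induced by $\mu$. By \eqref{eq:resR}, its source computes $R_{\geq N}\otimes^{\mathbb L}_RR_{\geq N}$. The cone of
$$R_{\geq N}\otimes^{\mathbb L}_RR_{\geq N}\longrightarrow R_{\geq N}$$
is $(R/R_{\geq N})\otimes^{\mathbb L}_RR_{\geq N}$, whose total cohomology is finite dimensional. The space $R'/X$ is also finite dimensional. By the above fact, the cone of $\delta$ is a perfect complex of bimodules. Hence
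$$M\otimes_\Lambda M'\simeq\Sigma^{-2N}\Lambda'\quad\mbox{in }\Dsg(\Lambda'\otimes\Lambda'^{\op}).$$
By symmetry, $M'\otimes_{\Lambda'}M\simeq\Sigma^{-2N}\Lambda$ in $\Dsg(\Lambda\otimes\Lambda^{\op})$.

Two modules that are isomorphic in a singularity category have stably isomorphic $d$-th syzygies for all large $d$; see \cite[Subsection~2.3]{KV}. Since $M'$ is projective on each side, tensoring with $M'$ commutes with bimodule syzygies up to projective summands. Therefore $(\Omega^dM,M')$ defines a singular equivalence with level $2N+d$ for large $d$.
\end{proof}

\section{The dg singularity category and triangle equivalences}\label{sec:dg}

In this section, we prove that $\Dsg(R^!)$ determines $\Sdg(R^!)$, and we read off the Hochschild homology of $R$ from the latter.

We view $R$ as a dg algebra with zero differential and with $W$ in degree one. Let $\mathbf D(R)$ be the derived category of right dg $R$-modules. By \eqref{eq:resk}, the module $\kk$ is perfect. Put
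$$\mathbf Q(R)=\mathbf{per}_{\rm dg}(R)/\mathrm{thick}(\kk).$$
Since $\Lambda=R^!$ is Koszul, $\mathbb R\End_\Lambda(\kk)$ is formal with cohomology $R^{\op}$. The functor $\mathbb R\Hom_\Lambda(-,\kk)$ is thus a duality from the bounded dg derived category of $\Lambda$ to $\mathbf{per}_{\rm dg}(R)$; see \cite{BGS, Kel94}. It sends $\kk$ to $R$ and $\Lambda$ to $\kk$. Hence there is a quasi-equivalence
\begin{equation}\label{eq:dual}
\Sdg(\Lambda)^{\op}\simeq\mathbf Q(R).
\end{equation}

\subsection{Lifting triangle equivalences}

A graded $R$-module is \emph{torsion} if each element is annihilated by some $R_{\geq m}$. Torsion modules form a Serre subcategory closed under coproducts. Let $\Loc(\kk)\subseteq\mathbf D(R)$ be the localizing subcategory generated by $\kk$. Each dg module $E$ has a localization map $E\to LE$, whose fibre lies in $\Loc(\kk)$ and whose target is right orthogonal to $\Loc(\kk)$.

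\begin{lem}\label{lem:tors}
A dg $R$-module $E$ lies in $\Loc(\kk)$ if and only if $H^*(E)$ is torsion.
\end{lem}

\begin{proof}
The modules with torsion cohomology form a localizing subcategory containing $\kk$. This gives one implication. For the other, we replace $E$ by $LE$, whose cohomology is again torsion, and must show that $E=0$.

By orthogonality, $H^*(E)\simeq\Hom^*_{\mathbf D(R)}(R_{\geq m},E)$ for every $m$. As $R_{\geq m}$ has projective dimension at most one, the right hand side is a natural extension of $\Hom_R(R_{\geq m},H^*(E))$ by a shift of $\Ext^1_R(R_{\geq m},H^*(E))$. It suffices to show that
$$\varinjlim_m\Ext^p_R(R_{\geq m},F)=0\quad\mbox{for $p=0,1$ and any torsion module $F$.}$$
These functors commute with filtered colimits in $F$, so we may assume that $F$ is finite dimensional. The resolution of $R_{\geq m}$ is generated in degrees at least $m$. Hence any fixed graded component of $\Ext^p_R(R_{\geq m},F)$ vanishes for large $m$.
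\end{proof}

\begin{thm}\label{thm:enh}
Let $\Lambda=R^!$ and let $\Pi$ be a finite dimensional algebra. If $\Dsg(\Lambda)$ and $\Dsg(\Pi)$ are triangle equivalent, then $\Sdg(\Lambda)$ and $\Sdg(\Pi)$ are quasi-equivalent.
\end{thm}

\begin{proof}
Let $\mathcal T$ be the pretriangulated hull of $\Sdg(\Pi)^{\op}$. By \eqref{eq:dual}, there is a triangle equivalence $\Phi\colon H^0\mathbf Q(R)\to H^0\mathcal T$. Let $G$ be the image of $R$ in $\mathbf Q(R)$. Put $Y=\Phi(G)$ and $E=\mathcal T(Y,Y)$. We have homomorphisms of graded algebras
\begin{equation}\label{eq:RtoE}
R\longrightarrow\End^*(G)\xrightarrow{\ \sim\ }H^*(E).
\end{equation}

We first lift this composite to the dg level. Choose a linear map $w\mapsto y_w$ from $W$ to the cocycles of degree one in $E$, lifting \eqref{eq:RtoE}. It gives closed morphisms of degree zero
$$I\otimes Y\xrightarrow{\ \partial_2\ }W\otimes Y\xrightarrow{\ \partial_1\ }Y,$$
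which represent the images under $\Phi$ of the first two maps in \eqref{eq:resk}.

The cone of $I\otimes R\to W\otimes R$ is $R_{\geq1}$, and $R_{\geq1}\to R$ becomes invertible in $H^0\mathbf Q(R)$. As $\Phi$ is a triangle functor, there is a homotopy equivalence
$$g\colon\mathrm{Cone}(\partial_2)\longrightarrow Y$$
whose restriction to $W\otimes Y$ is homotopic to $\partial_1$. The inclusion of $W\otimes Y$ into the cone is graded split. So we may modify $g$ by a coboundary and assume that this restriction equals $\partial_1$. The other component of $g$ then provides elements $z_\xi\in E^1$, linear in $\xi=\sum w\otimes w'\in I$, such that
$$d(z_\xi)=\sum y_wy_{w'}.$$

Let $\widetilde R=T(W\oplus sI)$, where $sI$ has degree one and $d(s\xi)=\xi$. This is the cobar construction of $\Lambda^*$, so $\widetilde R\to R$ is a quasi-isomorphism. The elements $y_w$ and $z_\xi$ define a dg algebra homomorphism $\eta\colon\widetilde R\to E$. On cohomology it induces \eqref{eq:RtoE}, because $W$ generates $R$. It extends to a quasi-functor
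$$\Psi\colon\mathbf{per}_{\rm dg}(R)\longrightarrow\mathcal T,\qquad\Psi(R)=Y.$$
The augmentation ideal of $\widetilde R$ is the cone of $I\otimes\widetilde R\to W\otimes\widetilde R$, and $\Psi$ sends its inclusion into $\widetilde R$ to $g$. Thus $\Psi(\kk)$ is contractible. By the universal property of dg quotients \cite{Dri}, $\Psi$ induces a quasi-functor $\overline\Psi\colon\mathbf Q(R)\to\mathcal T$.

We claim that $\eta\colon R\to E$, viewed in $\mathbf D(R)$, is the localization map. For perfect $Z$, we have $\Hom^*_{\mathbf D(R)}(Z,E)\simeq H^*\mathcal T(\Psi Z,Y)$. So $E$ is right orthogonal to $\Loc(\kk)$. By Neeman's localization theorem \cite{Nee}, the first map in \eqref{eq:RtoE} is $R\to H^*(LR)$. Its kernel and cokernel are torsion by Lemma~\ref{lem:tors}. Hence the cone of $\eta$ has torsion cohomology, and it lies in $\Loc(\kk)$ by the same lemma. This proves the claim.

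It follows that $\overline\Psi$ induces a bijection $\End^*(G)\to H^*(E)$. As $\Lambda$ is local, $G$ generates $H^0\mathbf Q(R)$ under shifts and cones. Hence $Y$ generates $H^0\mathcal T$ in the same way, and $\overline\Psi$ is a quasi-equivalence.
\end{proof}

\subsection{Hochschild homology}

We write $\HH_*(R)$ for the Hochschild homology of the dg algebra $R$. By \eqref{eq:resR}, it is the homology of the direct sum over $m\geq0$ of the complexes
\begin{equation}\label{eq:HH}
R_{m-2}\otimes I\xrightarrow{\ d_2\ }R_{m-1}\otimes W\xrightarrow{\ d_1\ }R_m.
\end{equation}
Here, with $\epsilon=(-1)^{m-1}$, we have
$$d_1(x\otimes w)=xw-\epsilon wx,\qquad d_2\Big(x\otimes\sum w\otimes w'\Big)=\sum(xw\otimes w'+\epsilon\,w'x\otimes w).$$
The three terms contribute to $\HH_{2-m}$, $\HH_{1-m}$ and $\HH_{-m}$, respectively. In particular, each $\HH_n(R)$ is finite dimensional.

The following is a special case of the computation in \cite{WAK}. We include the short argument.

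\begin{lem}\label{lem:HH}
Let $\Lambda=R^!$ and $\Lambda'=R'^!$ have the same dimension. If $\Sdg(\Lambda)$ and $\Sdg(\Lambda')$ are quasi-equivalent, then $\dim\HH_{-n}(R)=\dim\HH_{-n}(R')$ for all $n\geq0$.
\end{lem}

\begin{proof}
By Keller's localization theorem \cite{Kel99} and Koszul duality, there is an exact sequence
$$\HH_{-n}(\Lambda)\longrightarrow\HH_{-n}(R)\longrightarrow\HH_{-n}(\Sdg(\Lambda))\longrightarrow\HH_{-n-1}(\Lambda).$$
The last term vanishes for $n\geq0$, and the first for $n\geq1$.

For $n=0$, the first map sends $\lambda\in\Lambda$ to the trace class of right multiplication by $\lambda$ on the object $\Lambda$. We compute this class by additivity along a composition series of the bimodule $\Lambda$. It equals $(\dim\Lambda)\bar\lambda\cdot1$, where $\bar\lambda\in\kk$ is the residue class of $\lambda$. So the rank of the first map depends only on $\dim\Lambda$.
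\end{proof}

\section{The algebras attached to a rule}\label{sec:rule}

In this section, we define $\Lambda_q(h)$. We prove that its singularity category does not depend on $q$ when $h$ has no diagram.

\subsection{The construction}

Let $h$ be a rule on a nonempty finite set $S$. We use two sets of letters,
$$A=S\qquad\mbox{and}\qquad V=\{[s,t]\mid s,t\in S\}.$$

\begin{defn}
For $q\in\kk^\times$, let $R_q=R_q(h)$ be the algebra generated by $A\sqcup V$ subject to
\begin{equation}\label{eq:rel}
[s,t]\,a=\begin{cases}q\;h(s,t)\,[t,a]&\mbox{if $h(s,t)$ is defined,}\\0&\mbox{otherwise,}\end{cases}
\end{equation}
for all $s,t,a\in S$. Put $\Lambda_q(h)=R_q(h)^!$.
\end{defn}

The words on the left of \eqref{eq:rel} do not overlap, so the relations form a quadratic Gr\"obner basis. Therefore $R_q$ is Koszul of global dimension two; see \cite[Chapter~4]{PP}. It is bigraded by the numbers of letters from $A$ and from $V$. The component of bidegree $(i,j)$ has a basis consisting of the \emph{normal words}: $i$ letters from $A$ followed by $j$ letters from $V$.

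Explicitly, $\Lambda_q(h)$ has the basis $1$, $a^*$, $v^*$, $v^*a^*$, with $a\in A$ and $v\in V$. Its relations are
$$a^*b^*=0=v^*w^*,\qquad b^*[t,a]^*=-q\sum_{\{s\,\mid\,h(s,t)=b\}}[s,t]^*a^*,$$
for $a,b\in A$, $v,w\in V$ and $t\in S$. Its dimension is $(1+|S|)(1+|S|^2)$. For the total rule on a one-element set, we recover the quantum plane and its Koszul dual.

\subsection{Rules without diagrams}

Adjoin a symbol $\bot$ to $S$. Extend $h$ to a total map by giving it the value $\bot$ wherever it was undefined, and whenever an argument is $\bot$. A \emph{string} is a finite sequence in $S\sqcup\{\bot\}$. For a string $\rho=s_1\cdots s_m$, put
$$H(\rho)=h(s_1,s_2)\,h(s_2,s_3)\cdots h(s_{m-1},s_m),$$
which is empty if $m\leq1$. Let $\|\rho\|$ be the number of entries of $\rho$ other than $\bot$, and put
$$\lambda(\rho)=\sum_{t\geq1}\|H^t(\rho)\|.$$
This sum is finite, and it satisfies
\begin{equation}\label{eq:lambda}
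\lambda(\rho)=\|H(\rho)\|+\lambda(H(\rho)).
\end{equation}

\begin{lem}\label{lem:nil}
If $h$ has no diagram, there is $n\geq1$ such that $\|H^t(\rho)\|=0$ for all strings $\rho$ and all $t\geq n$.
\end{lem}

\begin{proof}
An entry of $H^t(\rho)$ other than $\bot$ depends on a triangle of entries, none of which is $\bot$. Placing its successive rows on antidiagonals of $\mathbb Z^2$, we obtain a triangular pattern of size $t$ satisfying \eqref{eq:diagram}. If such patterns exist for all $t$, then a diagram exists by compactness.
\end{proof}

We regard a letter $a\in A$ as a string of length one, and a letter $[s,t]\in V$ as the string $st$. For each word $w$ in $A\sqcup V$, we define a string $\rho(w)$ and an integer $\omega(w)$ recursively. For the empty word, they are the empty string and $0$. For $a\in A$, $v\in V$ and any letter $r$, we set
\begin{gather*}
\rho(aw)=a\,\rho(w),\qquad\rho(vw)=H(v\,\rho(w)),\\
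\omega(rw)=\omega(w)+\lambda(r\,\rho(w))-\lambda(\rho(w)).
\end{gather*}
The length of $\rho(w)$ equals the number of letters of $w$.

\begin{lem}\label{lem:omega}
The following statements hold.
\begin{enumerate}
\item Suppose that $b=h(s,t)\neq\bot$, where $s,t\in S$. Then for $a\in A$ and any words $p,w$,
$$\omega(p\,[s,t]\,a\,w)=\omega(p\,b\,[t,a]\,w)+1.$$
\item Let $n$ be as in Lemma~\ref{lem:nil}. For any letters $r,r'$ and any word $w$ with at least $n$ letters,
$$\omega(rwr')-\omega(wr')=\omega(rw)-\omega(w).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\rho=\rho(w)$ and $\tau=ta\rho$. Then $H(s\tau)=b\,H(\tau)$, which says that $\rho([s,t]aw)=\rho(b[t,a]w)$. The letters of $p$ therefore contribute equally to both sides, and we may assume that $p$ is empty. By definition,
\begin{align*}
\omega([s,t]aw)-\omega(w)+\lambda(\rho)&=\lambda(s\tau),\\
\omega(b[t,a]w)-\omega(w)+\lambda(\rho)&=\lambda(\tau)+\lambda(bH(\tau))-\lambda(H(\tau)).
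\end{align*}
By \eqref{eq:lambda}, the second right hand side is $\|H(\tau)\|+\lambda(bH(\tau))$, and the first is $1+\|H(\tau)\|+\lambda(bH(\tau))$.

(2) The map $H$ preserves the relation of being a prefix. By induction on the length of $w$, the string $\rho(w)$ is a prefix of $\rho(wr')$. It thus suffices to show that, for a string $\rho$ of length at least $n$, the number $\lambda(r\rho)-\lambda(\rho)$ depends only on $r$ and the first $n$ entries of $\rho$.

Only the terms with $t<n$ contribute to this difference. For such $t$, the string $H^t(r\rho)$ consists of one or two initial entries followed by $H^t(\rho)$. These initial entries are determined by $r$ and the first $t$ entries of $\rho$.
\end{proof}

\begin{thm}\label{thm:nil}
Assume that $h$ has no diagram. Then for every $q\in\kk^\times$, the algebras $\Lambda_q(h)$ and $\Lambda_1(h)$ are linked by a singular equivalence with level.
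\end{thm}

\begin{proof}
Consider the linear automorphism $w\mapsto q^{\omega(w)}w$ of the free algebra on $A\sqcup V$. By Lemma~\ref{lem:omega}(1), it maps the defining ideal of $R_q$ onto that of $R_1$. So it induces an isomorphism of graded vector spaces $\varphi\colon R_q\to R_1$.

Transported along $\varphi$, the left and right actions of letters of $R_q$ on $R_1$ become
$$r\circ w=q^{\omega(rw)-\omega(w)}\,rw,\qquad w\circ r'=q^{\omega(wr')-\omega(w)}\,wr'.$$
If $w$ has at least $n$ letters, Lemma~\ref{lem:omega}(2) gives
$$r\circ(wr')=(r\circ w)r'\qquad\mbox{and}\qquad(rw)\circ r'=r(w\circ r').$$
Hence $\varphi$ restricts to a tail identification in degrees at least $n$. We conclude by Proposition~\ref{prop:tail}.
\end{proof}

\section{Hochschild homology and periodic diagrams}\label{sec:HH}

In this section, we compute how $\HH_*(R_q)$ depends on $q$, and deduce that periodic diagrams obstruct singular equivalences.

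The complex \eqref{eq:HH} splits according to the bidegree $(i,j)$, where $i+j=m$. The summands with $i=0$ or $j=0$ do not involve $q$.

Fix $i,j\geq1$, and let $U$ be the component of $R_q$ of bidegree $(i,j)$. A normal word in $U$ begins with a letter of $A$ and ends with a letter of $V$. So there are well-defined linear operators on $U$ given by
$$\tau_A(ax)=xa,\qquad\tau_V(xv)=vx\qquad(a\in A,\ v\in V,\ x\in R_q).$$

\begin{lem}\label{lem:kos}
The operators $\tau_A$ and $\tau_V$ commute, and $\tau_A^i=\tau_V^j$. The summand of \eqref{eq:HH} of bidegree $(i,j)$ is isomorphic to the Koszul complex of the pair $(\epsilon\tau_A-1,\epsilon\tau_V-1)$ on $U$.
\end{lem}

\begin{proof}
Write the relations \eqref{eq:rel} as $\xi_{v,a}=v\otimes a-q\,a'\otimes v'$, where the second term is omitted if $va=0$. By the normal form, the assignments
$$x\otimes a\mapsto ax,\qquad x\otimes v\mapsto xv,\qquad x\otimes\xi_{v,a}\mapsto axv$$
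identify with $U$ the bidegree $(i,j)$ parts of $R_q\otimes\kk A$, of $R_q\otimes\kk V$ and of $R_q\otimes I$, respectively. The two components of $d_1$ become $\tau_A-\epsilon$ and $1-\epsilon\tau_V$. Moreover,
$$d_2(x\otimes\xi_{v,a})=(xv\otimes a-\epsilon q\,v'x\otimes a')+(\epsilon\,ax\otimes v-q\,xa'\otimes v').$$
Since $q\,a'v'=va$ in $R_q$, the two brackets correspond to $(1-\epsilon\tau_V)(axv)$ and $-(\tau_A-\epsilon)(axv)$. This is the required Koszul complex up to signs. The identity $d_1d_2=0$ shows that the operators commute.

Finally, write a normal word as $\alpha\beta$, with $\alpha$ a word in $A$ and $\beta$ a word in $V$. Both $\tau_A^i$ and $\tau_V^j$ send it to $\beta\alpha$.
\end{proof}

In the basis of normal words, we have $\tau_A=q^j\pi_A$ and $\tau_V=q^i\pi_V$. Here $\pi_A$ and $\pi_V$ do not depend on $q$, and send each normal word to a normal word or to zero. They commute and satisfy $\pi_A^i=\pi_V^j$. Hence they have the same finite set $\mathcal P_{i,j}$ of periodic normal words, and they define an action of $\mathbb Z^2$ on it. Consider the character
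$$\chi\colon\mathbb Z^2\longrightarrow\kk^\times,\qquad\chi(c,d)=(-1)^{(i+j-1)(c+d)}\,q^{cj+di}.$$
Let $b_m(q)$ be the number of $\mathbb Z^2$-orbits, in all the sets $\mathcal P_{i,j}$ with $i,j\geq1$ and $i+j=m$, on whose stabilizer $\chi$ is trivial.

\begin{prop}\label{prop:series}
There is a power series $P(z)$, independent of $q$, such that
$$\sum_{n\geq0}\dim\HH_{-n}(R_q)\,z^n=P(z)+(1+z)^2\sum_{m\geq2}b_m(q)\,z^{m-2}.$$
\end{prop}

\begin{proof}
Let $P(z)$ be the contribution of the bidegrees with $i=0$ or $j=0$. For $i,j\geq1$, the operator $\tau_A$ is nilpotent on $U/\kk\mathcal P_{i,j}$, so the Koszul complex of this quotient is acyclic. By Lemma~\ref{lem:kos}, the homology in bidegree $(i,j)$ is the group homology $H_*(\mathbb Z^2,\kk\mathcal P_{i,j}\otimes\chi)$.

By Shapiro's lemma, each orbit contributes the homology of its stabilizer with coefficients in $\chi$. The stabilizer is free abelian of rank two. Its homology has dimensions $1,2,1$ if $\chi$ is trivial on it, and vanishes otherwise.
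\end{proof}

\begin{thm}\label{thm:per}
Assume that $h$ has a $T$-periodic diagram, where $T$ is odd and $q^{T^2}\neq1$. Then $\Dsg(\Lambda_q(h))$ and $\Dsg(\Lambda_1(h))$ are not triangle equivalent.
\end{thm}

\begin{proof}
Suppose that they are. By Theorem~\ref{thm:enh}, Lemma~\ref{lem:HH} and Proposition~\ref{prop:series}, we have $b_m(q)=b_m(1)$ for all $m$. If $m$ is odd, then $b_m(1)$ counts all the orbits. It therefore suffices to find, in some odd total degree, an orbit that is not counted by $b_m(q)$.

Let $\sigma$ be the given diagram, and put $s(x,y)=\sigma(x+y,-x-2y)$. Then $s$ is invariant under $T\mathbb Z^2$, and
$$s(x,y-1)=h(s(x-2,y),s(x-1,y)).$$
Label the edge from $(x,y)$ to $(x+1,y)$ by the letter $s(x,y)\in A$. Label the edge from $(x,y-1)$ to $(x,y)$ by $[s(x-2,y),s(x-1,y)]\in V$. By \eqref{eq:rel}, the two ways around any unit square give the same element of $R_1$. Hence all monotone lattice paths with the same endpoints spell the same element of $R_1$, which is a normal word.

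Let $u_x$ be the normal word obtained from the endpoints $(x,0)$ and $(x+2T,T)$. It has bidegree $(2T,T)$, so its total degree $3T$ is odd. Since $s(x,0)=s(x+2T,T)$, we have $\pi_A(u_x)=u_{x+1}$. Also $u_T=u_0$. Thus $u_0$ lies in $\mathcal P_{2T,T}$ and is fixed by $(T,0)$. But $\chi(T,0)=q^{T^2}\neq1$, a contradiction.
\end{proof}

\section{Rules attached to Turing machines}\label{sec:insep}

In this section, we show that the hypotheses of Theorems~\ref{thm:nil} and \ref{thm:per} cannot be separated by an algorithm. Statements of this kind go back to Gurevich and Koryakov \cite{GK}; for deterministic tilings, see \cite{AL, MR}. We need control over the periods, so we give a proof.

We start from the following theorem of Kari.

\begin{thm}[\cite{Kar}]\label{thm:kari}
From a Turing machine one can compute a rule which has a diagram if and only if the machine does not halt. \hfill $\square$
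\end{thm}

Kari states this for sets of Wang tiles in which each tile is determined by its colours on two fixed adjacent sides. Such a set gives a rule on the set of tiles, whose diagrams are the tilings of the plane.

We also need the usual simulation of a machine $\mathsf M$ from a seed. One can compute a rule $L$ with a blank symbol $\square$ and a seed symbol $\odot$, such that $L(\square,\square)=\square$ and the following holds. Fill the quadrant $x,y\geq1$ by placing $\odot$ at $(1,1)$ and applying $L$ elsewhere, treating the cells outside the quadrant as blank.
\begin{enumerate}
\item[(S0)] If $\mathsf M$ outputs $0$, the filling is undefined at some cell.
\item[(S1)] If $\mathsf M$ outputs $1$, the filling is defined everywhere and has only finitely many nonblank cells.
\end{enumerate}
Indeed, let the antidiagonals record the successive configurations of $\mathsf M$, using two antidiagonals for each step. Leave $L$ undefined on output $0$. On output $1$, let the head erase the visited part of the tape and then disappear.

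\begin{prop}\label{prop:insep}
From a Turing machine $\mathsf M$ one can compute a rule $h$ with the following properties.
\begin{enumerate}
\item If $\mathsf M$ outputs $0$, then $h$ has no diagram.
\item If $\mathsf M$ outputs $1$, then $h$ has a $T$-periodic diagram for every sufficiently large $T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:kari}, we can compute a rule $K$ that has no diagram if and only if $\mathsf M$ outputs $0$. Let $L$ be as above.

We allow the symbol at $(x,y)$ to depend on three neighbours: the \emph{left} one $(x-1,y)$, the \emph{lower} one $(x,y-1)$ and the \emph{diagonal} one $(x-1,y-1)$. This reduces to an ordinary rule by storing in each cell a copy of the symbol of its left neighbour.

A symbol is a tuple $(\alpha,\beta,c,r,\kappa,\gamma,\mu)$. Here $\alpha,\beta\in\{0,1\}$, the entries $c,r,\kappa$ are symbols of $K$, the entry $\gamma$ lies in $\{0,1\}^2$, and $\mu$ is a symbol of $L$. A cell is \emph{marked} if $\alpha=1$ or $\beta=1$. The entries are computed as follows, and the rule is undefined whenever a requirement fails or a needed value of $K$ or $L$ is undefined.
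\begin{enumerate}
\item[(a)] The entries $\alpha,c$ are copied from the lower neighbour, and $\beta,r$ from the left one. So there are \emph{marked columns}, where $\alpha=1$, and \emph{marked rows}, where $\beta=1$. We require that no two marked columns, and no two marked rows, are adjacent.
\item[(b)] We set $\kappa=r$ if $\alpha=1$, and $\kappa=c$ if $(\alpha,\beta)=(0,1)$. On an unmarked cell, $\kappa$ is computed by $K$ from the left and lower neighbours.
\item[(c)] On a marked cell, we set $\gamma=(\alpha,\beta)$. On an unmarked cell, $\gamma$ is copied from the diagonal neighbour. If $(\alpha,\beta)$ equals $(0,1)$ or $(1,0)$, we require that it differs from the entry $\gamma$ of the diagonal neighbour.
\item[(d)] On a marked cell, we set $\mu=\square$, and require that $\mu=\square$ on the left and lower neighbours. On an unmarked cell whose left neighbour has $\alpha=1$ and whose lower neighbour has $\beta=1$, we set $\mu=\odot$. On the remaining cells, $\mu$ is computed by $L$.
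\end{enumerate}

Assume that $\mathsf M$ outputs $0$ and that a diagram exists. We distinguish three cases.

First, suppose that there is at most one marked row and at most one marked column. Then there are arbitrarily large unmarked squares. By (b) and compactness, $K$ has a diagram, a contradiction.

Second, suppose that there are at least two marked rows and at most one marked column. Choose a diagonal segment joining two consecutive marked rows and avoiding the marked column. It carries the value $\gamma=(0,1)$ to a cell with $(\alpha,\beta)=(0,1)$, contrary to (c). The same argument applies with rows and columns exchanged.

Finally, suppose that there are at least two of each. Two consecutive marked rows and two consecutive marked columns bound a rectangle, whose interior is nonempty by (a). By (d), the entries $\mu$ in the interior agree with the filling from the seed, and are blank in the last row and the last column. Since $L(\square,\square)=\square$, this filling extends by blanks to the whole quadrant. This contradicts (S0), and proves (1).

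Now assume that $\mathsf M$ outputs $1$. Then $K$ has a diagram $\sigma$. By (S1), for all large $T$ the nonblank cells of the filling lie in $[1,T-2]^2$. Mark the rows and columns whose index is divisible by $T$. For $0\leq x,y<T$, put
$$\kappa(x,y)=\sigma(x,y),\qquad r(y)=\sigma(0,y),\qquad c(x)=\sigma(x,0).$$
Let $\mu$ be given by the filling on this square, and extend all these entries periodically. Define $\gamma$ by (c). The requirement in (c) holds, because every diagonal avoiding the crossings meets marked rows and marked columns alternately. The other conditions hold by construction. We obtain a $T$-periodic diagram.
\end{proof}

\section{The undecidability theorem}\label{sec:main}

In this section, we combine the preceding results and draw some consequences.

\begin{thm}\label{thm:main}
Let $q\in\kk\setminus\{0,1\}$. For a Turing machine $\mathsf M$, let $h$ be the rule of Proposition~\ref{prop:insep}. Put $\Lambda=\Lambda_q(h)$ and $\Pi=\Lambda_1(h)$. If $\mathsf M$ outputs $0$, then $\Lambda$ and $\Pi$ satisfy {\rm (L)}. If $\mathsf M$ outputs $1$, then they do not satisfy {\rm (T)}.

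Consequently, any relation that is implied by {\rm (L)} and implies {\rm (T)} is undecidable for finite dimensional local Koszul algebras with radical cube zero and structure constants in $\{0,\pm1,-q\}$.
\end{thm}

\begin{proof}
The multiplication tables of $\Lambda$ and $\Pi$ are computable from $\mathsf M$. If $\mathsf M$ outputs $0$, we apply Proposition~\ref{prop:insep}(1) and Theorem~\ref{thm:nil}.

If $\mathsf M$ outputs $1$, choose a large odd prime $T$. If $q$ has finite order, choose $T$ not dividing that order. Then $q^{T^2}\neq1$, and we apply Proposition~\ref{prop:insep}(2) and Theorem~\ref{thm:per}.

An algorithm deciding such a relation would give a recursive set that contains all machines with output $0$ and no machine with output $1$. No such set exists, by the classical diagonal argument.
\end{proof}

\begin{cor}\label{cor:inv}
Let $\kk$ be a finite field with more than two elements. Consider local algebras with radical cube zero, given by their multiplication tables.
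\begin{enumerate}
\item There is no computable function $f$ such that any two of these algebras of dimension at most $d$ that satisfy {\rm (L)} do so with level and bimodule dimensions at most $f(d)$.
\item Let $\nu(\Lambda,n)\in\mathbb Z$ be computable from $\Lambda$ and $n\geq0$, and invariant under {\rm (L)}. Then there are two of these algebras that do not satisfy {\rm (L)}, although $\nu(\Lambda,n)=\nu(\Pi,n)$ for all $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Over a finite field, one can enumerate all pairs of finite dimensional bimodules, and test whether a pair defines a singular equivalence with a given level. A bound as in (1) would thus decide (L). If (2) failed, we could decide (L) by running this enumeration in parallel with a search for some $n$ such that $\nu(\Lambda,n)\neq\nu(\Pi,n)$.
\end{proof}

\begin{rem}\label{rem:sharp}
(1) If $\Lambda$ is local with residue field $\kk$, the Grothendieck group of $\Dsg(\Lambda)$ is cyclic of order $\dim\Lambda$. Among such algebras with radical square zero, each of (L), (Q) and (T) therefore amounts to equality of dimensions. So radical cube zero is the first case in which undecidability can occur for local algebras.

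(2) The construction needs a scalar $q\neq0,1$, and so does not cover the field with two elements. It also leaves open the decidability of singular equivalence for self-injective algebras, and for non-local algebras with radical square zero. The latter includes the problem of Williams.
\end{rem}

\end{document}
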